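\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\real}{\mathbb{R}}
\newcommand{\tp}{^\top}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A direct proof of the discrete-time negative imaginary lemma, without positive real systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the discrete-time negative imaginary lemma of Ferrante, Lanzon and Ntogramatzidis, under its original hypotheses. Necessity follows from one Fourier expansion and a least-squares problem, and sufficiency from one polynomial identity. The positive real lemma is not used, and poles on the unit circle need no separate treatment. We also give short proofs of the same authors' tests for strongly strictly negative imaginary systems, in continuous and in discrete time, and of their feedback stability theorem.
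\end{abstract}

\section{Introduction}

Negative imaginary systems were introduced by Lanzon and Petersen \cite{LP} as a model for flexible structures with colocated force actuators and position sensors. Two results support most of the theory. The first, the \emph{negative imaginary lemma}, describes these systems by a linear matrix inequality. The second decides the stability of a positive feedback loop from its gain at zero frequency \cite{LP,XPL}. Ferrante, Lanzon and Ntogramatzidis \cite{FLN} developed the discrete-time theory, starting from a sign condition on the whole domain of analyticity; see also their journal papers \cite{FLN16,FLN17}, and \cite{LX,CL} for later discrete-time work.

Our main concern is the discrete-time negative imaginary lemma, \cite[Theorem 7]{FLN}. Its proof in \cite{FLN} has five stages. The definition is converted into conditions on the unit circle and on residues, by a bilinear transformation of a result of \cite{FN} (Lemma 11 of \cite{FLN}). These conditions are matched, pole by pole, with positive realness of an auxiliary function (Lemma 16). A minimal realization of that function is computed (Lemma 17). The positive real lemma of Hitz and Anderson \cite{HA} is invoked. Finally, two auxiliary matrices are eliminated by completing a square. The other proofs of negative imaginary lemmas known to us, such as those in \cite{LP,XPL,LC}, also pass through a positive real lemma. Alternative proofs of the Kalman--Yakubovich--Popov lemma, such as \cite{R,VMR}, affect only the fourth stage.

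This paper makes two contributions.
\begin{enumerate}
\item We prove the discrete-time negative imaginary lemma directly from the definition (Theorem \ref{main}). The key observation is that the divided difference of the transfer function between $z$ and $\bar z$ has, as $|z|\downarrow1$, exactly the Fourier coefficients needed to construct a solution of the matrix inequality. No residues, auxiliary positive real function or spectral factor appear. The proof occupies Section \ref{secmain} and needs only formula (\ref{R}) from the preceding text.
\item We reprove the remaining principal theorems of \cite{FLN}: the two frequency-domain tests for strong strictness (its Theorems 3 and 6) and the stability theorem (its Theorem 8). The stability proof uses no state-space realization.
\end{enumerate}

Several ingredients are classical. Obtaining a positive Toeplitz form from a radial limit is the Carath\'eodory--Toeplitz argument. The least-squares step is Willems' \emph{required supply} \cite{W}, in the Toeplitz form familiar from Faurre's stochastic realization theory \cite{F,LiP}; we carry it out in full. The stability proof combines the sign argument of \cite[Lemma 4]{LP} with the monotonicity of Pick functions on the real axis \cite{D}. These references are given as credit, and none of their results is assumed.

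\medskip
\noindent{\bf Notation.} The transpose and conjugate transpose of $M$ are $M\tp$ and $M^*$, and $\im M=(M-M^*)/(2i)$. Hermitian matrices are ordered by semidefiniteness. We write $\rho(M)$ for the spectral radius and, when the spectrum is real, $\bar\lambda(M)$ for the largest eigenvalue. A square rational matrix has \emph{full normal rank} if its determinant is not identically zero. A realization $(A,B,C,D)$ of $G(z)=D+C(zI-A)^{-1}B$ is always real, with $A$ of size $n\times n$. If it is minimal, that is, controllable and observable, the poles of $G$ are the eigenvalues of $A$.

\section{The Continuous-Time Case}

The four theorems in question concern real, rational, proper transfer functions, and are stated in \cite{FLN} under a standing assumption of symmetry. We work in the same setting.

\begin{assumption}
In both time domains, all transfer functions are $m\times m$, real, rational, proper and symmetric.
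\end{assumption}

Thus $G(z)^*=G(\bar z)$. The matrix $W(z)=i\,[G(z)-G(z)^*]$ is real and symmetric, and its entries are harmonic away from the poles. It vanishes on the real axis and at infinity, and $W(\bar z)=-W(z)$. For this reason the definitions of \cite{FLN} need only be stated above the real axis. Given a realization, the resolvent identity yields
\begin{equation}\label{R}
\begin{gathered}
W(z)=2\,(\im z)\,R(z),\qquad\text{where}\\
R(z)=C\,N(z)^{-1}B,\qquad N(z)=(zI-A)(\bar zI-A).
\end{gathered}
\end{equation}
The matrix $N(z)$ is real. Off the spectrum of $A$, the matrix $R(z)=R(\bar z)$ is real and continuous, and it is symmetric because $W(z)$ is.

\begin{definition}
A continuous-time transfer function $G(s)$ is \emph{negative imaginary} (C-NI) if it has no poles in $\re s>0$ and $W(s)\ge0$ whenever $\re s>0$ and $\im s>0$. It is \emph{strongly strictly negative imaginary} (C-SSNI) if $G(s-\varepsilon)$ is C-NI for some $\varepsilon>0$ and $G(s)-G(-s)\tp$ has full normal rank.
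\end{definition}

We shall use Harnack's inequality: a nonnegative harmonic function $g$ on the unit disc satisfies $g(\zeta)\ge g(0)\frac{1-|\zeta|}{1+|\zeta|}\ge\frac14g(0)(1-|\zeta|^2)$. Substituting $\zeta=(w-i)/(w+i)$, a nonnegative harmonic function $h$ on the upper half-plane satisfies
\begin{equation}\label{harnack}
h(w)\ge h(i)\,\frac{\im w}{|w+i|^2}.
\end{equation}

\begin{theorem}[{\cite[Theorem 3]{FLN}}]\label{cssni}
$G(s)$ is C-SSNI if and only if
\begin{enumerate}
\item[(i)] all its poles lie in $\re s<0$;
\item[(ii)] $W(i\omega)>0$ for all $\omega>0$;
\item[(iii)] the smallest singular value of $\omega^3W(i\omega)$ exceeds a fixed positive constant for all large $\omega$;
\item[(iv)] $\lim_{\omega\to0^+}W(i\omega)/\omega>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both sides imply (i), so we assume it and take a minimal realization. By (\ref{R}), conditions (ii) and (iv) say that the continuous matrix $R(i\omega)$ is positive definite on $[0,\infty)$. Hence (ii)--(iv) together are equivalent to the existence of $\kappa>0$ with
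\begin{equation}\label{bound}
W(i\omega)\ge\frac{\kappa\,\omega}{(1+\omega^2)^2}\,I\qquad\text{for all }\omega>0.
\end{equation}
Let $\Omega_\varepsilon$ be the quadrant $\re s>-\varepsilon$, $\im s>0$.

(Only if). We have $W\ge0$ on some $\Omega_\varepsilon$. In fact $W>0$ there. Otherwise, the minimum principle gives a real $u\ne0$ with $u\tp Wu\equiv0$, and so $Wu\equiv0$, on $\Omega_\varepsilon$. Then $\det[G(s)-G(-s)\tp]$ vanishes on the positive imaginary axis, hence identically, which is excluded. Now $w=(s+\varepsilon)^2$ maps $\Omega_\varepsilon$ conformally onto the upper half-plane. Let $s_0$ be the preimage of $i$. Applying (\ref{harnack}) to each $u\tp Wu$ gives
\[
W(i\omega)\ge\frac{2\varepsilon\omega}{(1+\varepsilon^2+\omega^2)^2}\,W(s_0),
\]
which implies (\ref{bound}).

(If). Choose $\varepsilon_0>0$ so that all eigenvalues of $A$ lie in $\re s<-\varepsilon_0$. For $-\varepsilon_0\le x\le0$, the inverse of $N(x+i\omega)=(xI-A)^2+\omega^2I$ has norm at most a constant times $1/(1+\omega^2)$. Therefore, for $\omega>0$,
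\[
\frac{\partial}{\partial x}W(x+i\omega)=-4\omega\,C(xI-A)N(x+i\omega)^{-2}B
\]
has norm at most $K\omega/(1+\omega^2)^2$, with $K>0$ constant. By (\ref{bound}), $W(-\varepsilon+i\omega)\ge0$ for $\varepsilon=\min\{\varepsilon_0,\kappa/K\}$ and all $\omega>0$. Since $W$ vanishes on the real axis and at infinity, the minimum principle gives $W\ge0$ on $\Omega_\varepsilon$. Full normal rank follows from (ii).
\end{proof}

\section{The Discrete-Time Case}

\subsection{The Discrete-Time Negative Imaginary Lemma}\label{secmain}

\begin{definition}
A discrete-time transfer function $G(z)$ is \emph{negative imaginary} (D-NI) if it has no poles in $|z|>1$ and $i\,[G(z)-G(z)^*]\ge0$ whenever $|z|>1$ and $\im z>0$.
\end{definition}

For a minimal realization, (\ref{R}) and the continuity of $R$ show that
\begin{equation}\label{dni}
G\text{ is D-NI}\quad\Longleftrightarrow\quad\rho(A)\le1\ \text{ and }\ R(z)\ge0\text{ for all }|z|>1.
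\end{equation}
This is all the preparation that the main theorem requires.

\begin{theorem}[{\cite[Theorem 7]{FLN}}]\label{main}
Let $(A,B,C,D)$ be a minimal realization of $G(z)$ in which $I+A$ and $I-A$ are invertible. Then $G(z)$ is D-NI if and only if $D=D\tp$ and some real $X=X\tp>0$ satisfies
\begin{equation}\label{lmi}
X-A\tp XA\ge0\qquad\text{and}\qquad C=-B\tp(A\tp-I)^{-1}X(A+I).
\end{equation}
\end{theorem}

\begin{proof}
The matrix $D=G(\infty)$ is symmetric because $G$ is. Put
\[
b=(I-A)^{-1}B,\qquad c=C(I+A)^{-1}.
\]
The equation in (\ref{lmi}) becomes $c=b\tp X$. Since $(I\pm A)^{-1}$ commute with $A$, the pair $(A,b)$ is controllable and the pair $(c,A)$ is observable.

\smallskip
(If). Use the inner product $\langle x,y\rangle=x\tp Xy$ and its norm $\|\cdot\|$. In this norm $A$ is a contraction, so $\rho(A)\le1$ and
\[
\Delta(x):=\langle(I+A)x,(I-A)x\rangle=\|x\|^2-\|Ax\|^2\ge0.
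\]
Fix $|z|>1$. Comparing the coefficients of $I$, $A$ and $A^2$ gives
\[
N(z)=\tfrac12(|z|^2-1)(I-A^2)+\tfrac14|z-1|^2(I+A)^2+\tfrac14|z+1|^2(I-A)^2.
\]
For $u\in\real^m$ let $v=N(z)^{-1}bu$. Since $R(z)=b\tp X(I-A^2)N(z)^{-1}b$,
\begin{equation}\label{sos}
\begin{split}
u\tp R(z)u&=\langle N(z)v,(I-A^2)v\rangle\\
&=\tfrac12(|z|^2-1)\,\|(I-A^2)v\|^2\\
&\qquad+\tfrac14|z-1|^2\,\Delta(v+Av)+\tfrac14|z+1|^2\,\Delta(v-Av).
\end{split}
\end{equation}
Each term is nonnegative, so $G$ is D-NI by (\ref{dni}).

\smallskip
(Only if). \emph{Step 1: a nonnegative Toeplitz form.} For $r>1$, multiplying the absolutely convergent Neumann series of the two resolvents in $R$ gives
\[
R(re^{i\theta})=\sum_{j,l\ge0}\frac{CA^{j+l}B}{r^{j+l+2}}\,e^{i(l-j)\theta}.
\]
The coefficient of $e^{ik\theta}$ is $r^{-|k|}CA^{|k|}(r^2I-A^2)^{-1}B$. It is symmetric because $R$ is, and it tends to $cA^{|k|}b$ as $r\downarrow1$ because $I-A^2$ is invertible. Let $p=(p_0,p_1,\dots)$ be a finitely supported sequence in $\real^m$, and let $\hat p(\theta)=\sum_kp_ke^{ik\theta}$. By (\ref{dni}),
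\[
E(p):=\sum_{j,k\ge0}p_j\tp\,cA^{|j-k|}b\,p_k
=\lim_{r\downarrow1}\frac1{2\pi}\int_0^{2\pi}\hat p(\theta)^*R(re^{i\theta})\,\hat p(\theta)\,d\theta\ \ge\ 0.
\]

\emph{Step 2: definition of $X$.} By controllability, the map $\xi(p)=\sum_kA^kbp_k$ is onto $\real^n$. Define
\[
V(x)=\inf\{E(p):\ \xi(p)=x\}.
\]
This is a quadratic form. Indeed, on sequences of length $\ell\ge n$ write $E(p)=p\tp T_\ell p$ and $\xi(p)=K_\ell p$, where $T_\ell\ge0$ and $K_\ell$ has full row rank. By weighted least squares, the minimum of $E(p)+p\tp p/\ell$ over such sequences with $\xi(p)=x$ is $x\tp X_\ell x$, where
\[
X_\ell=\bigl[K_\ell\,(T_\ell+I/\ell)^{-1}K_\ell\tp\bigr]^{-1}.
\]
As $\ell\to\infty$ these minima decrease to $V(x)$. By polarization, $X_\ell$ converges to a real $X=X\tp\ge0$, and $V(x)=x\tp Xx$.

\emph{Step 3: properties of $X$.} Replacing $p$ by $(0,p_0,p_1,\dots)$ preserves $E(p)$ and multiplies $\xi(p)$ by $A$. Hence $V(Ax)\le V(x)$, that is, $X-A\tp XA\ge0$.

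Adding $u\in\real^m$ to $p_0$ maps the sequences with $\xi(p)=x$ bijectively onto those with $\xi(p)=x+bu$. It changes $E(p)$ by the same amount $2u\tp cx+u\tp cbu$ for each of them. Hence
\[
V(x+bu)=V(x)+2u\tp cx+u\tp cbu.
\]
Comparing the terms bilinear in $u$ and $x$ gives $b\tp X=c$.

Finally, suppose $V(x)=0$. For every $k\ge0$ we have $V(A^kx)=0$, so $XA^kx=0$, and so $cA^kx=b\tp XA^kx=0$. Observability gives $x=0$. Thus $X>0$.
\end{proof}

\begin{example}
The function $G(z)=z/(z^2+1)$ has both poles on the unit circle. Take $A=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$, $B=C\tp=\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right]$ and $D=0$. Then $b=c\tp=\frac12\left[\begin{smallmatrix}1\\1\end{smallmatrix}\right]$ and $E(p)=\xi(p)\tp\xi(p)$, so the construction returns $X=I$. Here $R$ vanishes on the unit circle away from the poles: the whole of $E$ comes from the poles, and the limit $r\downarrow1$ captures it automatically. Also, every $T_\ell$ has rank two, which explains the term $I/\ell$ in Step 2.
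\end{example}

\subsection{Strictly Negative Imaginary Functions and Feedback}

\begin{definition}
A discrete-time transfer function $G(z)$ is \emph{weakly strictly negative imaginary} (D-WSNI) if all its poles lie in $|z|<1$ and $W(e^{i\theta})>0$ for $0<\theta<\pi$. It is \emph{strongly strictly negative imaginary} (D-SSNI) if $G(\delta z)$ is D-NI for some $\delta\in(0,1)$ and $G(z)-G(1/z)\tp$ has full normal rank.
\end{definition}

\begin{lemma}\label{weak}
If $G(z)$ is D-WSNI, then $W(z)>0$ whenever $|z|\ge1$ and $\im z>0$. In particular, $G(z)$ is D-NI.
\end{lemma}

\begin{proof}
For real $u\ne0$, the function $u\tp Wu$ is harmonic on a neighbourhood of $|z|\ge1$. It is positive on the upper unit semicircle, and it vanishes on the real axis and at infinity. Apply the strong minimum principle.
\end{proof}

The test for strong strictness can now be read off from identity (\ref{sos}).

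\begin{theorem}[{\cite[Theorem 6]{FLN}}]\label{dssni}
$G(z)$ is D-SSNI if and only if it is D-WSNI and $W(e^{i\theta})/\sin\theta$ has positive definite limits as $\theta\to0^+$ and as $\theta\to\pi^-$.
\end{theorem}

\begin{proof}
Take a minimal realization. By (\ref{R}), the stated conditions mean that $\rho(A)<1$ and $R>0$ on the whole unit circle.

(If). By compactness, $R>0$ on some circle $|z|=\delta$ with $\rho(A)<\delta<1$. Then $G(\delta z)$ is D-WSNI, hence D-NI by Lemma \ref{weak}. Full normal rank holds because $i\,[G(z)-G(1/z)\tp]=W(z)>0$ at $z=i$.

(Only if). Let $G(\delta z)$ be D-NI, so that $\rho(A)\le\delta$, and fix $\eta\in(\delta,1)$. Then $G(\eta z)$ is D-NI, and Theorem \ref{main} applies to its realization $(A/\eta,B/\eta,C,D)$. For this realization, $R(z)$ is replaced by $\eta R(\eta z)$. Let $|z|=1/\eta$ and suppose that $u\tp R(\eta z)u=0$. The first term in (\ref{sos}) forces $v=0$, and so $Bu=0$. Then $G(\cdot)u$ is constant, and full normal rank gives $u=0$. Since $R(\eta z)\ge0$, it follows that $R>0$ on the unit circle.
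\end{proof}

We turn to feedback. The positive feedback interconnection $[P,Q]$ is \emph{internally stable} if
\begin{equation}\label{loop}
\begin{bmatrix}-P&I\\I&-Q\end{bmatrix}^{-1}
\end{equation}
exists, is proper, and has no poles in $|z|\ge1$. The proof below shows that any unstable closed-loop pole must be real, and then uses monotonicity on the real axis.

\begin{theorem}[{\cite[Theorem 8]{FLN}}]\label{stab}
Let $P(z)$ be D-NI without poles at $\pm1$, and let $Q(z)$ be D-WSNI. Assume that $P(-1)Q(-1)=0$ and $Q(-1)\ge0$. Then $[P,Q]$ is internally stable if and only if $\bar\lambda(P(1)Q(1))<1$.
\end{theorem}

\begin{proof}
Write $P_t=P(1/t)$ and $Q_t=Q(1/t)$. Internal stability means that (\ref{loop}), as a function of $t$, has no poles in $|t|\le1$. For $\im t>0$ we have $\im P_t\ge0$ if $|t|<1$ and, by Lemma \ref{weak}, $\im Q_t>0$ if $|t|\le1$. In particular, $Q_t$ is invertible at these points. With $H_t=Q_t^{-1}-P_t$, the matrix (\ref{loop}) equals
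\[
\begin{bmatrix}H_t^{-1}&H_t^{-1}Q_t^{-1}\\[1mm]
Q_t^{-1}H_t^{-1}&\ Q_t^{-1}H_t^{-1}Q_t^{-1}-Q_t^{-1}\end{bmatrix}.
\]

\emph{Non-real points.} Let $|t_0|\le1$ and $\im t_0>0$. We have
\[
\im Q_t^{-1}=-Q_t^{-1}(\im Q_t)(Q_t^{-1})^*,
\]
which is negative definite at $t_0$. So there is $\varepsilon>0$ such that $\im H_t\le-\varepsilon I$ for all $t$ near $t_0$ with $|t|<1$. At these points $|v^*H_tv|\ge\varepsilon\,v^*v$ for every complex vector $v$, so $H_t^{-1}$ exists and has norm at most $1/\varepsilon$. The rational matrix $H_t^{-1}$ therefore has no pole at $t_0$, even if $P_t$ has one. Thus (\ref{loop}) has no pole at $t_0$ or, by conjugation, at $\bar t_0$.

\emph{Real points.} On $[-1,1]$, both $P_t$ and $Q_t$ are finite, real and symmetric. Hence (\ref{loop}) has a pole at such a point exactly when $I-P_tQ_t$ is singular. For $-1<t<1$,
\[
\frac{dP_t}{dt}=\lim_{y\downarrow0}\frac{\im P_{t+iy}}{y}\ge0,
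\]
so $P_t$ is nondecreasing on $[-1,1]$, and likewise $Q_t$. For real $u\neq0$, the rational function $u\tp Q_tu$ takes non-real values, so it is nonconstant and hence strictly increasing. Thus $Q_t>Q_{-1}\ge0$ on $(-1,1]$, and $H_t$ is nonincreasing there. The function
\[
\lambda(t)=\bar\lambda(P_tQ_t)=\bar\lambda\bigl(Q_t^{1/2}P_tQ_t^{1/2}\bigr)
\]
is continuous on $[-1,1]$, and $\lambda(-1)=0$.

If $\lambda(1)\ge1$, then $\lambda(t)=1$ for some $t\in(-1,1]$, and (\ref{loop}) has a pole there. If $\lambda(1)<1$, then $H_t\ge H_1>0$ on $(-1,1]$, so $I-P_tQ_t=H_tQ_t$ is invertible there. At $t=-1$ this matrix is $I$. The loop is therefore internally stable.
\end{proof}

\section*{Concluding remarks}

The discrete-time negative imaginary lemma asks for an inner product in which $A$ is a contraction and $c$ is the adjoint of $b$. The sign condition outside the unit disc supplies a nonnegative Toeplitz form on input sequences, and the required inner product is its quotient on the state space. The same sign condition gives the tests for strictness and the stability theorem by elementary arguments.

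All four theorems have been proved with the hypotheses they have in \cite{FLN}. Symmetry is one of these hypotheses, and it is used here, starting with (\ref{R}). The non-symmetric variant mentioned in a remark of \cite{FLN} rests on a different definition and is not treated.

\begin{thebibliography}{99}
\small

\bibitem{CL} H.-J. Chen and A. Lanzon. Closed-loop stability analysis of discrete-time negative imaginary systems. \emph{Systems \& Control Letters}, 114:52--58, 2018.

\bibitem{D} W. F. Donoghue. \emph{Monotone Matrix Functions and Analytic Continuation}. Springer, 1974.

\bibitem{F} P. Faurre, M. Clerget and F. Germain. \emph{Op\'erateurs rationnels positifs}. Dunod, 1979.

\bibitem{FLN} A. Ferrante, A. Lanzon and L. Ntogramatzidis. Foundations of negative imaginary systems theory and relations with positive real systems. arXiv:1412.5709, 2014.

\bibitem{FLN16} A. Ferrante, A. Lanzon and L. Ntogramatzidis. Foundations of not necessarily rational negative imaginary systems theory: relations between classes of negative imaginary and positive real systems. \emph{IEEE Trans. Automatic Control}, 61(10):3052--3057, 2016.

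\bibitem{FLN17} A. Ferrante, A. Lanzon and L. Ntogramatzidis. Discrete-time negative imaginary systems. \emph{Automatica}, 79:1--10, 2017.

\bibitem{FN} A. Ferrante and L. Ntogramatzidis. Some new results in the theory of negative imaginary systems with symmetric transfer matrix function. \emph{Automatica}, 49(7):2138--2144, 2013.

\bibitem{HA} L. Hitz and B. D. O. Anderson. Discrete positive-real functions and their application to system stability. \emph{Proc. IEE}, 116(1):153--155, 1969.

\bibitem{LP} A. Lanzon and I. R. Petersen. Stability robustness of a feedback interconnection of systems with negative imaginary frequency response. \emph{IEEE Trans. Automatic Control}, 53(4):1042--1046, 2008.

\bibitem{LiP} A. Lindquist and G. Picci. Canonical correlation analysis, approximate covariance extension, and identification of stationary time series. \emph{Automatica}, 32(5):709--733, 1996.

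\bibitem{LC} M. Liu and G. Chen. Partial-fraction expansion of lossless negative imaginary property and a generalized lossless negative imaginary lemma. arXiv:1808.08136, 2018.

\bibitem{LX} M. Liu and J. Xiong. Properties and stability analysis of discrete-time negative imaginary systems. \emph{Automatica}, 83:58--64, 2017.

\bibitem{R} A. Rantzer. On the Kalman--Yakubovich--Popov lemma. \emph{Systems \& Control Letters}, 28(1):7--10, 1996.

\bibitem{VMR} E. Vladu, A. Megretski and A. Rantzer. On integral linear constraints on convex cones. arXiv:2604.01511, 2026.

\bibitem{W} J. C. Willems. Dissipative dynamical systems, Parts I and II. \emph{Arch. Rational Mech. Anal.}, 45:321--393, 1972.

\bibitem{XPL} J. Xiong, I. R. Petersen and A. Lanzon. A negative imaginary lemma and the stability of interconnections of linear negative imaginary systems. \emph{IEEE Trans. Automatic Control}, 55(10):2342--2347, 2010.

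\end{thebibliography}
\end{document}
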